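\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{paragr}[subsubsection]{}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\DCF}{\mathbf{DCF}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\textup{\textbf{(E)}}}
\newcommand{\cI}{\textup{\textbf{(I)}}}
\newcommand{\cR}{\textup{\textbf{(R)}}}

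\title{Toposes of discrete Conduch\'e fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamarche conjectured that the discrete Conduch\'e fibrations over a small
category $B$ form a topos. This is known to fail in general, and to hold when
the category of factorizations of each arrow of $B$ is a total preorder. We
prove that this sufficient condition is necessary, and that it is already
forced by cartesian closedness. We also determine exactly when these fibrations
form a regular category, when they have a subobject classifier, and when they
form a presheaf topos. The four conditions are all different. The
characterization of toposes extends to $\infty$-categories.
\end{abstract}

\maketitle

\section{Introduction}

A functor $X\to B$ is a \emph{discrete Conduch\'e fibration} if each
factorization of the image of an arrow of $X$ comes from exactly one
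factorization of that arrow. Discrete fibrations and opfibrations are examples,
as are the length functor of a free category and the degree functor of a
higher-rank graph. Lawvere~\cite{lawvere} used such functors to model processes
whose durations are arrows of $B$. For a small category $B$, they span a full
subcategory
\[
  \DCF(B)\subset\Cat/B .
\]
If $B$ is the monoid $\N$, this is the category of directed graphs, and if $B$
is a group, it is the category of $B$-sets. In 1996, Lamarche conjectured that
$\DCF(B)$ is always a topos. Counterexamples were found by
Johnstone~\cite{johnstone}, Bunge and Niefield~\cite{bungeniefield}, and Bunge
and Fiore~\cite{bungefiore}. This leaves the following question:
\begin{quote}
\emph{For which categories $B$ does Lamarche's conjecture hold?}
\end{quote}

The relevant invariant is the \emph{interval} $I(f)$ of an arrow $f$, that is,
its category of factorizations. The obvious obstruction is a commutative
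square, which may give two factorizations with no arrow between them. A small
example shows that there are others. Let $B$ consist of two composable arrows
$g\colon a\to b$ and $h\colon b\to c$, their composite, and an involution of
$b$ which fixes both $g$ and $h$. Any two factorizations of an arrow are then
comparable, and we shall see that $\DCF(B)$ is regular and has a subobject
classifier. Yet it is not a topos.

Our main result (Theorems~\ref{thm:main} and~\ref{thm:presheaf}) is a complete
answer, for toposes and for several related properties. Say that $B$ is
\emph{equidivisible} if any two objects of an interval are joined by an arrow,
in one direction or the other. Then:
\begin{itemize}
\item $\DCF(B)$ is regular if and only if $B$ is equidivisible;
\item $\DCF(B)$ has a subobject classifier if and only if $B$ is equidivisible
  and all endomorphisms in its intervals are invertible;
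\item $\DCF(B)$ is a topos if and only if it is cartesian closed, if and only
  if $B$ is equidivisible and all endomorphisms in its intervals are
  identities;
\item $\DCF(B)$ is a presheaf topos if and only if every interval is equivalent
  to a finite totally ordered set.
\end{itemize}
The condition in the third item means that every interval is a total preorder.
No finiteness or cancellation hypothesis is made on $B$. In
Theorem~\ref{thm:infty} we prove the corresponding statement for
$\infty$-categories and $\infty$-toposes.

One implication of the third item is not new. That $\DCF(B)$ is a topos when
the intervals are total preorders goes back to~\cite{johnstone,bungeniefield};
see also~\cite{bungefiore}. We include a short proof, which is needed again for
$\infty$-categories. Johnstone also showed by example that $\DCF(B)$ can be
very far from a topos. Later, Niefield~\cite{niefield} characterized the
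categories $B$ such that $\DCF(B)$ is coreflective in $\Cat/B$, a property
which implies that it is a topos. Kock and Spivak~\cite{kockspivak}, and
Hackney and Kock~\cite{hackneykock} in the $\infty$-categorical setting, showed
that one always gets a topos if $X$ is allowed to be a decomposition space
rather than a category. The known sufficient conditions are sometimes quoted as
the exact ones, for instance in the introduction of~\cite{kockspivak}. We know
of no proof of their necessity, nor of any earlier characterization of the
other properties above.

The difficulty with necessity is that colimits in $\DCF(B)$ are not explicit:
gluing creates new composites, whose factorizations may both create and
identify objects. Our proofs use only one family of colimits. Each
factorization $f=gh$ through an object $b$ gives a pushout
\[
  I(f)\cong I(g)\amalg_{I(1_b)}I(h)
\]
in $\DCF(B)$, and we test each exactness property against these pushouts. If
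the split monomorphisms of $B$ are invertible, taking the fibre over an object
$c$ amounts to taking the product with $I(1_c)$, and cartesian closedness can
be tested by counting objects. In general this fails, since $I(1_c)$ may be as
large as $B$. The key step is therefore to show that cartesian closedness
itself forces all split monomorphisms to be invertible. We do this by
extracting two invariants from the connected components of
$I(1_c)\times_B I(f)$.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} introduces intervals and their pushouts.
Section~\ref{sec:sub}, on subobjects, and Section~\ref{sec:exp}, on
exponentials, are independent of each other. The classification is assembled in
Section~\ref{sec:class} and extended to $\infty$-categories in
Section~\ref{sec:infty}.

\section{Basic notions on discrete Conduch\'e fibrations}\label{sec:basics}

\subsection{Fibrations as presheaves}

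\begin{paragr}
Composition is written in diagrammatic order: the composite of
$g\colon a\to b$ and $h\colon b\to c$ is $gh\colon a\to c$. An arrow $k$ is a
\emph{factor} of $f$ if $f=ukv$ for some arrows $u$ and $v$. Up to
Section~\ref{sec:class} included, $B$ denotes a small category.
\end{paragr}

\begin{definition}
A functor $X\to B$ between small categories is a \emph{discrete Conduch\'e
fibration} if, for each arrow $x$ of $X$ lying over a composite $gh$, there is
a unique factorization $x=x_1x_2$ with $x_1$ over $g$ and $x_2$ over $h$.
\end{definition}

\begin{paragr}\label{par:segal}
Factorizations into any number of arrows then lift uniquely. Comparing the
factorizations $1\cdot x$ and $x\cdot 1$ shows that an arrow $x$ lying over an
identity is an identity.

The \emph{twisted arrow category} $\Tw(B)$ has the arrows of $B$ as objects. A
morphism $k\to f$ is a pair $(u,v)$ such that $f=ukv$. Two arrows
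$g\colon a\to b$ and $h\colon b\to c$ give a commutative square
\[
\begin{tikzcd}
  1_b \ar[r,"{(1,h)}"] \ar[d,"{(g,1)}"'] & h \ar[d,"{(g,1)}"]\\
  g \ar[r,"{(1,h)}"'] & gh
\end{tikzcd}
\]
in $\Tw(B)$. We call a presheaf $F$ on $\Tw(B)$ \emph{Segal} if all the induced
maps
\[
  F(gh)\longrightarrow F(g)\times_{F(1_b)}F(h)
\]
are bijective.

For $X$ in $\DCF(B)$, let $X(f)$ be the set of arrows of $X$ over $f$. If
$f=ukv$, we restrict $x\in X(f)$ to $X(k)$ by lifting this factorization and
keeping the middle factor. This makes $X(-)$ a presheaf on $\Tw(B)$. The
following lemma is well known; see~\cite{johnstone,bungeniefield,kockspivak}.
\end{paragr}

\begin{lemma}\label{lem:segal}
The correspondence $X\mapsto X(-)$ is an equivalence between $\DCF(B)$ and the
category of Segal presheaves on $\Tw(B)$.
\end{lemma}

\begin{proof}
The set $X(1_b)$ is the set of objects over $b$. For $f\colon a\to c$, the
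restrictions along $(1,f)\colon 1_a\to f$ and $(f,1)\colon 1_c\to f$ are the
source and target maps. Composition in $X$ is inverse to the maps
of~\ref{par:segal}, so $X(-)$ is Segal. It also follows that functors over $B$
are the same thing as morphisms of presheaves.

Conversely, these formulas define objects, arrows and composites from any Segal
presheaf $F$. The unit laws come from the factorizations $f=1\cdot f=f\cdot 1$.
Composition is associative because an element of $F(ghk)$ is determined by its
restrictions to $g$, $h$ and $k$. The resulting category is a discrete
Conduch\'e fibration over $B$, whose presheaf is $F$.
\end{proof}

\begin{paragr}\label{par:limits}
It follows that $\DCF(B)$ has all small limits, computed in presheaves, or
equivalently in $\Cat/B$. In particular, the product of $X$ and $Y$ is
$X\times_BY$, and the monomorphisms are the injective functors. Coproducts are
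disjoint unions, so they are disjoint and stable under pullback.
\end{paragr}

\subsection{Intervals}

\begin{definition}[Lawvere~\cite{lawvere}]
The \emph{interval} $I(f)$ of an arrow $f$ is the following category. Its
objects are the pairs $x=(x',x'')$ such that $x'x''=f$. An arrow $x\to y$ is an
arrow $m$ of $B$ such that $x'm=y'$ and $x''=my''$.
\end{definition}

\begin{paragr}\label{par:yoneda}
The category $I(f)$ has an initial object $\bot=(1,f)$ and a terminal object
$\top=(f,1)$. Every arrow of $I(f)$ is a factor of the \emph{generic arrow}
$\bot\to\top$.

The projection $I(f)\to B$ is a discrete Conduch\'e fibration, since an arrow
$x\to y$ over $m_1m_2$ factors through $(x'm_1,m_2y'')$, and in no other way
over this factorization. The arrows of $I(f)$ over $k$ correspond to the
morphisms $k\to f$ of $\Tw(B)$. Thus $I(f)$ corresponds to the presheaf
represented by $f$, and evaluation at the generic arrow is a bijection
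\[
  \Hom_{\DCF(B)}(I(f),X)\cong X(f).
\]
Note also that if $X$ is in $\DCF(B)$ and $x\in X(f)$, then the interval of $x$
in the category $X$ is isomorphic to $I(f)$, by unique lifting.
\end{paragr}

\begin{paragr}\label{par:pushout}
Let $p=(g,h)$ be an object of $I(f)$, lying over $b$. By~\ref{par:yoneda} and
the Segal property, the square
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
  I(1_b) \ar[r] \ar[d] & I(h) \ar[d]\\
  I(g) \ar[r] & I(f)
\end{tikzcd}
\end{equation}
is a pushout in $\DCF(B)$. An object of $I(1_b)$ is a pair $(s,r)$ with
$sr=1_b$. It is sent to $(gs,r)$ in $I(g)$ and to $(s,rh)$ in $I(h)$.

The bottom map sends $(y',y'')$ to $(y',y''h)$, and identifies $I(g)$ with the
slice $I(f)/p$. The right map sends $(y',y'')$ to $(gy',y'')$, and identifies
$I(h)$ with the coslice $p/I(f)$. The image of $(s,r)$ in $I(f)$ receives the
arrow $s$ from $p$ and has the arrow $r$ to $p$.
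\end{paragr}

\subsection{Linearity conditions}

\begin{definition}
We consider the following self-dual conditions on $B$.
\begin{description}
\item[\cE] If $gh=g'h'$, then there is an arrow $t$ such that either $gt=g'$
  and $h=th'$, or $g=g't$ and $th=h'$.
\item[\cI] If $gm=g$ and $mh=h$, then $m$ is invertible.
\item[\cR] If $gm=g$ and $mh=h$, then $m$ is an identity.
\end{description}
We say that $B$ is \emph{equidivisible} if it satisfies \cE, and \emph{linear}
if all its intervals are total preorders.
\end{definition}

\begin{paragr}
Condition \cE\ says that any two objects of an interval are \emph{comparable},
that is, joined by an arrow in some direction. For semigroups it goes back to
Levi~\cite{levi}; see also~\cite{mcknightstorey}. Conditions \cI\ and \cR\ say
that all endomorphisms in intervals are, respectively, automorphisms and
identities.
\end{paragr}

\begin{lemma}\label{lem:parallel}
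Suppose that $B$ satisfies \cE. If $k,l\colon x\to y$ are parallel arrows of an
interval, then $k=ml$ or $l=mk$ for some endomorphism $m$ of $x$. Consequently,
a category is linear if and only if it satisfies \cE\ and \cR.
\end{lemma}

\begin{proof}
The arrows $k$ and $l$ are objects of the slice of the interval over $y$. This
slice is itself an interval by~\ref{par:pushout}, so they are comparable in it.
Under \cR\ we get $k=l$. Conversely, \cE\ and \cR\ clearly hold in a linear
category.
\end{proof}

\section{Subobjects}\label{sec:sub}

\subsection{Regularity}

\begin{paragr}\label{par:sub}
Let $X$ be in $\DCF(B)$. A subpresheaf of $X(-)$ amounts to a set of arrows of
$X$ which is closed under taking factors. It is Segal exactly when this set is
also closed under composition. Hence the set $\Sub(X)$ of subobjects of $X$
consists of the sets of arrows closed under factors and composites. We record
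two consequences.
\begin{itemize}
\item Call a set of objects \emph{convex} if it contains $z$ whenever it
  contains $x$ and $y$ and there are arrows $x\to z\to y$. The full subcategory
  on a convex set is a subobject.
\item The only subobject of $I(f)$ containing the generic arrow is $I(f)$.
\end{itemize}

A \emph{cover} is a morphism which factors through no proper subobject of its
target. A category with finite limits is \emph{regular} if every morphism is a
cover followed by a monomorphism, and covers are stable under
pullback~\cite[A1.3]{elephant}. For any $p=(g,h)$ in $I(f)$, the morphism
\begin{equation}\label{eq:cover}
  I(g)\amalg I(h)\longrightarrow I(f)
\end{equation}
is a cover, because the generic arrow is the composite $\bot\to p\to\top$.
\end{paragr}

\begin{lemma}\label{lem:refine}
Let $B$ be equidivisible and $X$ be in $\DCF(B)$. Every factor of a composite
$a_1a_2$ in $X$ is a factor of $a_1$, a factor of $a_2$, or the composite of a
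factor of $a_1$ and a factor of $a_2$. Consequently, if a set $A$ of arrows of
$X$ is closed under factors, then the set $\langle A\rangle$ of composites of
elements of $A$ is a subobject.
\end{lemma}

\begin{proof}
By~\ref{par:yoneda}, $X$ is equidivisible. Let $a_1a_2=(uk)v$. By \cE, either
$a_1=ukt$ for some $t$, and we are done, or
\[
  uk=a_1t \quad\text{and}\quad a_2=tv
\]
for some $t$. In the latter case, apply \cE\ to $uk=a_1t$. Either $t=t'k$, and
$k$ is a factor of $a_2$, or $a_1=ut'$ and $k=t't$, which is the third case of
the statement. The last assertion follows by induction on the length of a
composite.
\end{proof}

\begin{proposition}\label{prop:regular}
The category $\DCF(B)$ is regular if and only if $B$ is equidivisible. In this
case, a morphism $Y\to X$ is a cover if and only if every arrow of $X$ is a
composite of images of arrows of $Y$.
\end{proposition}

\begin{proof}
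Suppose that $B$ is equidivisible, and let $\phi\colon Y\to X$ be a morphism.
The set $A$ of images of arrows of $Y$ is a subpresheaf. By
Lemma~\ref{lem:refine}, $\langle A\rangle$ is the least subobject through which
$\phi$ factors. This gives the factorization of $\phi$ and the description of
covers.

Let now $\phi$ be a cover, $\psi\colon Z\to X$ be a morphism, and $z$ be an
arrow of $Z$. Write $\psi(z)=a_1\cdots a_n$ with $a_i\in A$. Lift to $z$ the
image of this factorization in $B$, so that $z=z_1\cdots z_n$. Uniqueness of
lifts in $X$ gives $\psi(z_i)=a_i$. Hence each $z_i$ is the image of an arrow
of $Y\times_XZ$, and $Y\times_XZ\to Z$ is a cover.

Conversely, suppose that $\DCF(B)$ is regular. Let $p=(g,h)$ and $q$ be objects
of $I(f)$, with $q$ over $c$. The pullback of~\eqref{eq:cover} along the
morphism $I(1_c)\to I(f)$ determined by $q$ is a cover of a non-empty category,
so its source is non-empty. By~\ref{par:pushout}, we get an object of $I(f)$
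which is comparable with $p$, and which has arrows both from and to $q$. Thus
$q$ is comparable with $p$.
\end{proof}

\subsection{The subobject classifier}

\begin{lemma}\label{lem:omega}
The category $\DCF(B)$ has a subobject classifier if and only if, for every
$p=(g,h)$ in an interval $I(f)$, lying over $b$, the map
\begin{equation}\label{eq:sub}
  \Sub(I(f))\longrightarrow\Sub(I(g))\times_{\Sub(I(1_b))}\Sub(I(h))
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
If the functor $\Sub$ is representable, it sends the pushout~\eqref{eq:pushout}
to a pullback. Conversely, the condition says that the presheaf
$\Omega(f)=\Sub(I(f))$ is Segal, and so defines an object $\Omega$ of
$\DCF(B)$. The maximal subobjects form a global element $\mathrm{true}$ of
$\Omega$.

Let $U$ be a subobject of $X$. We view an arrow $x\in X(f)$ as a morphism
$I(f)\to X$ and put $\chi(x)=x^*U$. This defines a morphism
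$\chi\colon X\to\Omega$, and $\chi(x)$ is maximal if and only if $x\in U$. Thus
$U$ is the pullback of $\mathrm{true}$ along $\chi$. Let $\chi'$ be another
morphism with this property. An arrow $k$ of $I(f)$ lies in $\chi'(x)$ if and
only if $k^*\chi'(x)=\chi'(k^*x)$ is maximal, that is, if and only if
$k^*x\in U$. Hence $\chi'=\chi$.
\end{proof}

\begin{proposition}\label{prop:classifier}
The category $\DCF(B)$ has a subobject classifier if and only if $B$ satisfies
\cE\ and \cI.
\end{proposition}

\begin{proof}
Suppose first that the maps~\eqref{eq:sub} are bijective, and let $p=(g,h)$ be
an object of $I(f)$. The objects which are not comparable with $p$ form a
convex set. The corresponding subobject has empty pullbacks to $I(g)$ and
$I(h)$, so it is empty by injectivity. This proves \cE.

Let $U\subset I(g)$ be the full subcategory of objects receiving an arrow from
$\top$, and $V\subset I(h)$ be that of objects having an arrow to $\bot$. Both
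are subobjects by convexity, and both pull back to the whole of $I(1_b)$. By
surjectivity, there is a subobject $W$ of $I(f)$ whose pullback to $I(g)$ is
$U$. As $\top\in U$, we have $p\in W$.

Let $m$ be an endomorphism of $p$. The object $(g,m)$ of $I(g)$ is sent to
$(g,mh)=p$, so it lies in $U$. This gives an arrow $t$ with $gt=g$ and
$tm=1_b$. Since $th=tmh=h$, the arrow $t$ is an endomorphism of $p$. Every
element of the endomorphism monoid of $p$ thus has a left inverse in that
monoid, which is therefore a group. This proves \cI.

Conversely, assume \cE\ and \cI. In an interval, two objects with arrows in
both directions between them are then isomorphic. The isomorphism classes of
objects of $I(f)$ therefore form a totally ordered set $\overline I(f)$. By
Lemma~\ref{lem:parallel}, parallel arrows differ by an automorphism of their
source. Moreover, a subobject containing an object contains all the
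isomorphisms from or to this object, since they are factors of its identity.
So whether an arrow lies in a given subobject depends only on the classes of
its source and target. Thus $\Sub(I(f))$ is identified with the set of those
sets of pairs $x\leq y$ in $\overline I(f)$ which are closed under passing to
subintervals and under concatenation.

We claim that $I(g)\to I(f)$ induces an isomorphism of $\overline I(g)$ onto
$\{x\mid x\leq p\}$. The induced map is monotone and has this image. Let
$k\colon x\to p$ and $l\colon y\to p$ be objects of $I(g)=I(f)/p$, and let
$t\colon x\to y$ be an arrow of $I(f)$. Then $k=mtl$ for some automorphism $m$
of $x$, so $mt$ is an arrow from $k$ to $l$ in the slice. Hence the map
reflects the order, which proves the claim. Dually, $\overline I(h)$ is
identified with $\{x\mid x\geq p\}$. Finally, $\overline I(1_b)$ is a point,
since $\bot=\top$ in $I(1_b)$.

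An element of the target of~\eqref{eq:sub} is therefore a pair $(U,V)$ of
closed sets of pairs, in the two halves of $\overline I(f)$, such that
$(p,p)\in U$ if and only if $(p,p)\in V$. It has exactly one preimage, namely
\[
  U\cup V\cup\{(x,y)\mid (x,p)\in U\text{ and }(p,y)\in V\}.
\]
We conclude by Lemma~\ref{lem:omega}.
\end{proof}

\section{Exponentials}\label{sec:exp}

\subsection{Two invariants}

\begin{paragr}\label{par:phi}
For a set $S$, the projection $S\times B\to B$ is a discrete Conduch\'e
fibration. The functor $S\mapsto S\times B$ is right adjoint to the functor
$\pi_0\colon\DCF(B)\to\Set$ of connected components. For an object $c$ of $B$,
put
\[
  \Phi_c(X)=\pi_0\bigl(I(1_c)\times_BX\bigr).
\]
\emph{Throughout this section, we assume that all the objects $I(1_c)$ are
exponentiable in $\DCF(B)$.} Then $\Phi_c$ is a composite of two left adjoints.
By~\eqref{eq:pushout}, each factorization $f=gh$ through $b$ gives a pushout of
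sets
\begin{equation}\label{eq:phi}
  \Phi_c(I(f))\cong\Phi_c(I(g))\amalg_{\Phi_c(I(1_b))}\Phi_c(I(h)).
\end{equation}
\end{paragr}

\begin{paragr}\label{par:invariants}
An object of $I(1_c)\times_BI(f)$ is a triple $(s,r,x)$, where $s\colon c\to d$
and $r\colon d\to c$ satisfy $sr=1_c$, and $x=(x',x'')$ is a factorization of
$f$ through $d$. We write $[s,r,x]$ for its connected component, and put
\[
  \lambda[s,r,x]=x'r,\qquad \rho[s,r,x]=sx''.
\]
These arrows of $B$ depend only on the component. Indeed, an arrow
$m\colon(s,r,x)\to(s_1,r_1,x_1)$ satisfies $sm=s_1$, $r=mr_1$, $x'm=x_1'$ and
$x''=mx_1''$. Hence
\[
  x_1'r_1=x'mr_1=x'r \quad\text{and}\quad s_1x_1''=smx_1''=sx''.
\]
\end{paragr}

\begin{lemma}\label{lem:weak}
If $x'x''=gh$ in $B$, then there is an arrow $t$ such that $x''=th$ or $x'=gt$.
\end{lemma}

\begin{proof}
Let $f=gh$, and let $c$ be the target of $x'$. The element $[1,1,(x',x'')]$ of
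$\Phi_c(I(f))$ has invariants $\lambda=x'$ and $\rho=x''$. By~\eqref{eq:phi},
it comes from $\Phi_c(I(g))$ or from $\Phi_c(I(h))$. In the first case, it is
of the form $[s,r,(y',y''h)]$, and comparing $\rho$ gives $x''=sy''h$. In the
second case, it is of the form $[s,r,(gy',y'')]$, and comparing $\lambda$ gives
$x'=gy'r$.
\end{proof}

\subsection{Retractions and linearity}

\begin{lemma}\label{lem:split}
Every split monomorphism of $B$ is invertible.
\end{lemma}

\begin{proof}
Let $g\colon a\to b$ and $h\colon b\to a$ satisfy $gh=1_a$. Put $e=hg$, so that
$ge=g$ and $eh=h$. We must show that $e=1_b$. We use~\eqref{eq:phi} with
$f=1_a$ and $c=b$. Consider the elements
\[
  \alpha=[1,1,(g,1_b)] \quad\text{and}\quad \beta=[1,1,(g,e)]
\]
of $\Phi_b(I(g))$. Both are sent to $[1,1,(g,h)]$ in $\Phi_b(I(1_a))$. We have
$\rho(\alpha)=1_b$ and $\rho(\beta)=e$, so we are done if $\alpha=\beta$.

Otherwise, $\alpha$ and $\beta$ are distinct elements which become equal in the
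pushout. So $\beta$ is the image of an element $[s,r,(s_1,r_1)]$ of
$\Phi_b(I(1_b))$. Thus $\beta=[s,r,(gs_1,r_1)]$, and computing $\rho(\beta)$
gives
\[
  sr_1=e=hg,\qquad\text{with}\quad sr=1_b=s_1r_1 .
\]
Apply Lemma~\ref{lem:weak} to the equation $sr_1=hg$. There are two cases.
\begin{itemize}
\item If $r_1=tg$, then $(s_1t)g=1_b$. As $gh=1_a$, the arrow $g$ has an
  inverse on each side.
\item If $s=ht$, then $h(tr)=1_b$. As $gh=1_a$, the arrow $h$ has an inverse on
  each side.
\end{itemize}
In both cases, $g$ and $h$ are mutually inverse, and $e=1_b$.
\end{proof}

\begin{proposition}\label{prop:exp}
If all the objects $I(1_c)$ are exponentiable in $\DCF(B)$, then $B$ is linear.
\end{proposition}

\begin{proof}
Let $k$ be an arrow of $B$, and $(s,r,x)$ be an object of $I(1_c)\times_BI(k)$.
By Lemma~\ref{lem:split}, we have $r=s^{-1}$. Hence $(x'r,sx'')$ is a
factorization of $k$ through $c$, and $s$ is an arrow
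\[
  (1,1,(x'r,sx''))\longrightarrow(s,r,x).
\]
Therefore $(\lambda,\rho)$ is a bijection from $\Phi_c(I(k))$ to the set of
objects of $I(k)$ over $c$. It is natural with respect to morphisms of
$\Tw(B)$.

Let $p=(g,h)$ and $q$ be objects of $I(f)$, with $q$ over $c$. We take the
fibres of~\eqref{eq:phi} over $q$. By~\ref{par:pushout}, we find that the
pushout of
\begin{equation}\label{eq:fibre}
  \Hom(q,p)\longleftarrow\Iso(p,q)\longrightarrow\Hom(p,q)
\end{equation}
is a single point. Here the sets of arrows are taken in $I(f)$, and the two
maps are $s\mapsto s^{-1}$ and $s\mapsto s$. This pushout is the disjoint union
of three sets: the isomorphisms $p\to q$, the non-invertible arrows $q\to p$,
and the non-invertible arrows $p\to q$. So $\Hom(q,p)$ and $\Hom(p,q)$ have at
most one element each, and are not both empty.
\end{proof}

\section{The classification theorem}\label{sec:class}

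\subsection{Sheaves}

\begin{paragr}\label{par:sieves}
For $p=(g,h)$ in $I(f)$, let $S_p$ be the sieve on $f$ in $\Tw(B)$ generated by
$g\to f$ and $h\to f$. It consists of the arrows $x\to y$ of $I(f)$ such that
there is an arrow $y\to p$ or an arrow $p\to x$. Recall that if we are given a
set of sieves on each object of a small category, and if these sets are stable
under pullback, then the presheaves satisfying the sheaf condition for these
sieves form a Grothendieck topos~\cite[C2.1]{elephant}.
\end{paragr}

\begin{proposition}[\cite{johnstone,bungeniefield}]\label{prop:sheaves}
If $B$ is linear, then $\DCF(B)$ is a Grothendieck topos.
\end{proposition}

\begin{proof}
Since $I(f)$ is a preorder, the maps of~\eqref{eq:pushout} identify $I(g)$ and
$I(h)$ with the full subcategories of objects $\leq p$ and $\geq p$, and
$I(1_b)$ with their intersection. The union $S_p$ of the two corresponding
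subpresheaves is their pushout over their intersection. Hence a presheaf is
Segal if and only if it satisfies the sheaf condition for all the sieves $S_p$.

Let $q\to r$ be an arrow of $I(f)$, over $k$. Then $I(k)$ is identified with
the full subcategory of objects between $q$ and $r$. If $r\leq p$ or $p\leq q$,
the pullback of $S_p$ to $k$ is the maximal sieve. Otherwise $q<p<r$, as the
preorder is total, and the pullback is the sieve associated with $p$ viewed as
an object of $I(k)$. The maximal sieve is $S_\bot$, so the sieves $S_p$ are
stable under pullback. We conclude by~\ref{par:sieves} and
Lemma~\ref{lem:segal}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $B$ be a small category.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\DCF(B)$ is regular if and only if $B$ satisfies \cE.
\item $\DCF(B)$ has a subobject classifier if and only if $B$ satisfies \cE\
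  and \cI.
\item The following are equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $B$ is linear, that is, satisfies \cE\ and \cR;
  \item $\DCF(B)$ is a Grothendieck topos;
  \item $\DCF(B)$ is an elementary topos;
  \item $\DCF(B)$ is locally cartesian closed;
  \item $\DCF(B)$ is cartesian closed;
  \item $\DCF(B)$ is Barr-exact.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The first two parts are Propositions~\ref{prop:regular}
and~\ref{prop:classifier}. In the third, (a) implies (b) by
Proposition~\ref{prop:sheaves}. The implications
(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) and (b)$\Rightarrow$(f) are
standard, and (e) implies (a) by Proposition~\ref{prop:exp}.

Finally, Giraud's theorem states that a locally small Barr-exact category is a
Grothendieck topos if it has a separating set of objects, and small coproducts
which are disjoint and stable under pullback~\cite[C2.2]{elephant}. The
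intervals form a separating set by~\ref{par:yoneda}, and coproducts have these
properties by~\ref{par:limits}. So (f) implies (b).
\end{proof}

\begin{theorem}\label{thm:presheaf}
The category $\DCF(B)$ is a presheaf topos if and only if every interval of $B$
is equivalent to a finite totally ordered set.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $B$ is linear. A Grothendieck
topos is a presheaf topos if and only if it has a separating set of
indecomposable projective objects~\cite[C2.2]{elephant}. The epimorphisms of a
topos are its covers, which are described by Proposition~\ref{prop:regular}.

Suppose that all the sets $\overline I(f)$ of isomorphism classes are finite.
Call an arrow $k$ \emph{short} if $\overline I(k)$ has at most two elements.
Every arrow of $B$ is a composite of short arrows, so the intervals of short
arrows form a separating set. They are connected categories, hence
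indecomposable. Let $X\to I(k)$ be a cover, with $k$ short. The generic arrow
is a composite $a_1\cdots a_n$ of images of arrows of $X$, and at most one of
the $a_i$ is non-invertible. The generic arrow is therefore a factor of some
$a_i$, so it is itself the image of an arrow of $X$. By~\ref{par:yoneda}, the
cover splits. Hence $I(k)$ is projective.

Conversely, suppose that $I(f)$ is covered by a family of indecomposable
projective objects. Its generic arrow is then a composite $a_1\cdots a_n$,
where each $a_i$ lies in the image of a morphism $P_i\to I(f)$ with $P_i$
indecomposable and projective. For any object $p$ of $I(f)$, this morphism
lifts through~\eqref{eq:cover}, and the lift factors through one of the two
summands. So $p$ does not lie strictly between the source and the target of
$a_i$. Therefore $\overline I(f)$ has at most $n+1$ elements.
\end{proof}

\begin{corollary}
Let $B$ be left or right cancellative. Then $\DCF(B)$ is a topos as soon as it
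is regular or has a subobject classifier, and this happens exactly when $B$ is
equidivisible. For a poset, this means that all closed intervals are totally
ordered.
\end{corollary}

\begin{proof}
Either cancellation law implies \cR.
\end{proof}

\begin{remark}
The four conditions obtained above are distinct, and none of them is vacuous.
\begin{itemize}
\item For the commutative square, or the monoid $\N^2$, condition \cE\ fails.
  So $\DCF(B)$ is not regular.
\item For the monoid $\{1,e\}$ with $e^2=e$, the interval $I(e)$ has the three
  objects $\bot$, $(e,e)$ and $\top$. Condition \cE\ holds, but $e$ is a
  non-invertible endomorphism of $(e,e)$. So $\DCF(B)$ is regular and has no
  subobject classifier.
\item The category with an involution described in the introduction satisfies
  \cE\ and \cI, but not \cR. So $\DCF(B)$ has a subobject classifier and is not
  cartesian closed.
\item For the additive monoid of non-negative real numbers, $\DCF(B)$ is a
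  topos but not a presheaf topos.
\end{itemize}
\end{remark}

\section{The case of \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:infty}

\subsection{Culf functors}

\begin{paragr}\label{par:culf}
Let now $B$ be a small $\infty$-category, viewed as a complete Segal space. A
map of simplicial spaces $X\to B$ is \emph{culf} if its naturality squares for
the endpoint-preserving maps of $\Delta$ are pullbacks. Left and right
fibrations are culf, and culf functors between $\infty$-categories are
conservative. Let $\DCF_\infty(B)$ be the $\infty$-category of small
$\infty$-categories with a culf functor to $B$.

Hackney and Kock~\cite{hackneykock} prove that edgewise subdivision is an
equivalence from culf maps of simplicial spaces $X\to B$ to right fibrations
over $\Tw(B)$, that is, to presheaves of spaces on $\Tw(B)$. The value at $f$
of the presheaf associated with $X$ is the fibre $X(f)$ of $X_1\to B_1$.

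The fibre of $X_n\to B_n$ over $(f_1,\dots,f_n)$ is $X(f_1\cdots f_n)$. By
induction on $n$, it follows that $X$ is a Segal space if and only if all the
maps
\[
  X(gh)\longrightarrow X(g)\times_{X(1_b)}X(h)
\]
are equivalences. In this case $X$ is complete: an equivalence of $X$ lies over
a degenerate edge of $B$, so it is degenerate by the culf condition. Hence
$\DCF_\infty(B)$ is the $\infty$-category of Segal presheaves of spaces on
$\Tw(B)$. Its products are fibre products over $B$.
\end{paragr}

\begin{paragr}
For $f\colon a\to c$, the interval of $f$ is $I(f)=(B_{a/})_{/f}$. Its
projection to $B$ is a right fibration followed by a left fibration, so it is
culf. The arrow $\bot\to\top$ is a terminal object of $\Tw(I(f))$, so $I(f)$
corresponds to the presheaf represented by $f$. As before,
\eqref{eq:pushout} is a pushout in $\DCF_\infty(B)$, and $I(g)$ and $I(h)$ are
the slice and the coslice of $I(f)$ at $p$.
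\end{paragr}

\subsection{The classification for
\texorpdfstring{$\infty$}{infinity}-categories}

\begin{theorem}\label{thm:infty}
For a small $\infty$-category $B$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every interval of $B$ is equivalent to a totally ordered set;
\item $\DCF_\infty(B)$ is an $\infty$-topos;
\item $\DCF_\infty(B)$ is cartesian closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). As in the proof of Proposition~\ref{prop:sheaves}, the presheaves
represented by $g$ and $h$ are subobjects of the one represented by $f$, and
their intersection is represented by $1_b$. Their pushout is therefore the
sieve $S_p$, and these sieves are stable under pullback. Now a presheaf of
spaces which is local for a pullback-stable family of sieves is the same thing
as a sheaf for the topology they generate~\cite[Appendix~C]{hoyois}. Such
sheaves form an $\infty$-topos~\cite[6.2.2]{lurie}. By~\ref{par:culf}, this
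proves (b). Clearly (b) implies (c).

Assume (c). The classifying space functor $X\mapsto|X|$ on $\DCF_\infty(B)$ is
left adjoint to $S\mapsto S\times B$. Hence the functor
\[
  \Psi_c(X)=|I(1_c)\times_BX|
\]
sends~\eqref{eq:pushout} to a pushout of spaces, and $\Phi_c=\pi_0\Psi_c$
satisfies~\eqref{eq:phi}. Let $\mathrm hB$ be the homotopy category of $B$.
There is a canonical functor from $I(f)$ to the interval of the class of $f$ in
$\mathrm hB$. Composing with it, we define the invariants $\lambda$ and $\rho$
of~\ref{par:invariants} on $\Phi_c(I(f))$, with values in arrows of
$\mathrm hB$.

Two factorizations of an arrow of $\mathrm hB$ can be represented by objects of
a single interval of $B$. So the proof of Lemma~\ref{lem:weak} applies, and
gives its conclusion in $\mathrm hB$.

The proof of Lemma~\ref{lem:split} applies as well. Indeed, a retraction in
$\mathrm hB$ is represented by an object $p=(g,h)$ of $I(1_a)$. The composite
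$p\to\top\simeq\bot\to p$ is an endomorphism $e$ of $p$ lying over $hg$. The
arrows $1_p$ and $e$ are objects of $I(g)\simeq I(1_a)_{/p}$ with the same
image in $I(1_a)$, and they provide the elements $\alpha$ and $\beta$. The rest
of that proof is a computation in $\mathrm hB$. Thus the split monomorphisms of
$\mathrm hB$ are invertible.

It follows that, for each object $(s,r)$ of $I(1_c)$, the arrow $s$ from the
initial object is an equivalence. So $I(1_c)$ is equivalent to the terminal
$\infty$-category, and $\Psi_c(X)$ is the fibre of $X$ over $c$.

Let $p$ and $q$ be objects of $I(f)$, with $q$ over $c$. Pushouts of spaces are
stable under pullback, so we may take fibres over $q$. As in~\eqref{eq:fibre},
the pushout of
\[
  \Map(q,p)\longleftarrow\Iso(p,q)\longrightarrow\Map(p,q)
\]
is contractible, where $\Iso(p,q)$ is now the space of equivalences. Both maps
are inclusions of unions of connected components. The pushout is thus the
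disjoint union of $\Iso(p,q)$ and of the two spaces of non-invertible arrows.
Hence each of $\Map(q,p)$ and $\Map(p,q)$ is empty or contractible, and they
are not both empty. This proves (a).
\end{proof}

\begin{corollary}
For a small ordinary category $B$, the category $\DCF(B)$ is a topos if and
only if $\DCF_\infty(B)$ is an $\infty$-topos.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:infty}, both conditions say that $B$ is
linear.
\end{proof}

\end{document}
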